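# The spectrum of totally positive Hardy kernel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig, Perfekt and Pushnitski determined the spectral structure of a one-parameter family of Hardy kernel matrices, which are inverses of Jacobi matrices. We prove their theorem, with a stronger conclusion, for every continuous totally positive Hardy kernel. We exclude singular continuous spectrum for a much larger class of kernels, with no positivity assumption. We also prove a Weyl law for the number of eigenvalues, which is new even for the original family.

## 1. Introduction

Write a Hermitian kernel, homogeneous of degree $-1$, as
$$k(x,y)=\frac{h(\log(x/y))}{\sqrt{xy}},\qquad h(-u)=\overline{h(u)}.$$
We call $k$ a *Hardy kernel* if $h\in L^1(\mathbb R)$. Its *symbol* is the real function
$$\varphi(t)=\hat h(t)=\int_{\mathbb R} h(u)e^{-itu}\,du,$$
which we always assume is not identically zero. We study the matrix $K=(k(n,m))_{n,m\ge1}$ on $\ell^2$.

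### Known results

Brevig, Perfekt and Pushnitski [BPP, Theorem A] treated $h(u)=e^{-\alpha|u|}$, that is,
$$K_\alpha=\left(\frac{(nm)^{\alpha-1/2}}{\max(n,m)^{2\alpha}}\right)_{n,m\ge1}.$$
They proved that the absolutely continuous (a.c.) spectrum is $[0,2/\alpha]$ with multiplicity one, and that there is no singular continuous spectrum. There are finitely many eigenvalues, all simple and larger than $2/\alpha$. Their proof uses the fact that $K_\alpha^{-1}$ is a Jacobi matrix. Up to scalars, no other continuous Hardy kernel has this property [BPP, Theorem C].

Their estimates also show that the number $\mathcal N(K_\alpha)$ of eigenvalues is at least $\alpha/4-1$. Brevig [B] proved that $\mathcal N(K_\alpha)=0$ for $\alpha\le3/2$.

The best general result I know is due to Pushnitski.

> **Theorem P** [P, Theorem 2.2]. Suppose $\varphi\ge0$ is bounded and $\int\varphi(t)\log^\delta(2+|t|)\,dt<\infty$ for some $\delta>2$. Then $K$ is bounded, $K\ge0$ and $\ker K=\{0\}$. Its essential spectrum and a.c. part agree with those of the Wiener–Hopf operator with symbol $\varphi$.

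This does not address singular continuous spectrum, embedded eigenvalues, or the finiteness and simplicity of the point spectrum.

Some special kernels are related to Hankel operators, where other methods apply. The Hilbert matrix was diagonalised by Rosenblum [R]. Recently Ma, Lu and Zu [MLZ] excluded singular continuous spectrum for a class of weighted Hankel operators. They also proved an analogue of Theorem A for weighted multiplicative Hilbert matrices, which are not Hardy kernel matrices.

### New results

A real continuous Hardy kernel is *totally positive* if $\det(k(x_i,y_j))_{i,j=1}^r\ge0$ for all $r$, all $x_1<\dots<x_r$ and all $y_1<\dots<y_r$. By Schoenberg's theorem [S; Ka, Chapter 7], this holds exactly when
$$\varphi(t)=\varphi(0)\,e^{-bt^2}\prod_j\frac1{1+a_j^2t^2},\tag{1}$$
where $\varphi(0)>0$, $b\ge0$, $a_j\ge 0$ and $0<\kappa:=b+\sum a_j^2<\infty$.

**Theorem 1.** Let $k$ be any totally positive Hardy kernel.

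1. The a.c. spectrum of $K$ is $[0,\varphi(0)]$, with multiplicity one. There is no singular continuous spectrum.
2. $K$ has finitely many eigenvalues. They are simple and strictly larger than $\varphi(0)$.
3. The first basis vector $e_1$ is cyclic. Its spectral measure has a real-analytic, strictly positive density on $(0,\varphi(0))$.

Theorem A of [BPP] is parts 1 and 2 in the case where $b=0$ and the product (1) has a single factor. Further examples, with $\alpha,\beta>0$, are
$$\frac{(xy)^{(\alpha\beta-1)/2}}{(x^\alpha+y^\alpha)^\beta},\qquad \frac{\log(x/y)}{x-y},\qquad \frac{e^{-\alpha\log^2(x/y)}}{\sqrt{xy}}.$$
Their symbols are multiples of $|\Gamma(\beta/2+it/\alpha)|^2$, $\cosh^{-2}(\pi t)$ and $e^{-t^2/4\alpha}$, all of the form (1).

Call a Hardy kernel *regular* if $|h(u)|\le Ce^{-\theta|u|}$ for some $\theta>0$, and $h$ is either uniformly Hölder continuous or of bounded variation. No sign condition is imposed on $h$ or $\varphi$.

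**Theorem 2.** For every regular Hardy kernel, $K$ is bounded and has no singular continuous spectrum. Its nonzero eigenvalues have finite multiplicity and can accumulate only at $0$. Moreover,
$$\sigma_{\rm ess}(K)=\sigma_{\rm ac}(K)=[\inf\varphi,\sup\varphi],$$
and the a.c. multiplicity is $\frac12\#\{t\in\mathbb R:\varphi(t)=\lambda\}$ for almost every $\lambda$.

**Theorem 3.** Let $k$ be totally positive, and let $K^{(\alpha)}$ be the matrix associated with $h(\alpha u)$. Put $\Phi(s,\vartheta)=s^{-1}\sum_{j\in\mathbb Z}h(j/s)e^{ij\vartheta}$. Then the number of eigenvalues satisfies
$$\lim_{\alpha\to\infty}\frac{\mathcal N(K^{(\alpha)})}{\alpha}=c_h:=\frac1{2\pi}\Big|\{(s,\vartheta)\in(0,\infty)\times(-\pi,\pi):\Phi(s,\vartheta)>\varphi(0)\}\Big|,$$
and $0<c_h<\infty$. In particular, if $u_0>0$ solves $u\tanh(u/2)=2$, then
$$\lim_{\alpha\to\infty}\frac{\mathcal N(K_\alpha)}{\alpha}=\frac1{u_0}+\frac1\pi\int_0^{u_0}\arccos\Big(\cosh u-\frac u2\sinh u\Big)\frac{du}{u^2}\approx0.66.\tag{2}$$

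**Total positivity of order two is not enough in Theorem 1.** Take a smooth, even, log-concave $h\ge0$ which vanishes for $|u|\ge\log2$ and has $h(0)=1<\int h$. This is possible because $2\log2>1$. All minors of $k$ of order at most two are nonnegative. But $Ke_1=e_1$, and by Theorem 2 this eigenvalue is embedded in the a.c. spectrum.

### Methods

The idea of comparing $K$ with a Wiener–Hopf operator comes from [P]. We use a different comparison, with an exponentially localised error, and then apply standard resolvent continuation.

The main step is to exclude embedded eigenvalues. Total positivity is used for this purpose in [MLZ], together with Mellin asymptotics and eigenvalue counting. Our argument is different. A reflection extends the variation diminishing property to solutions with infinitely many sign changes. Combined with an index computation, this replaces the three-term recurrence of [BPP].

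## 2. Reduction to a Wiener–Hopf operator

Let $k$ be regular. Put $s_0=0$, $s_n=\sum_{j\le n}1/j$, $I_n=[s_{n-1},s_n)$ and $\chi_n=\mathbf 1_{I_n}$. The point $x_n=\log n+\gamma$, with $\gamma$ Euler's constant, lies in $I_n$. Define $\tau(x)=x_n$ for $x\in I_n$. Since $s_n\le1+\log n$,
$$|\tau(x)-x|\le 1/n\le e^{1-x}.$$

The map $Ue_n=\sqrt n\,\chi_n$ is an isometry $\ell^2\to L^2(\mathbb R_+)$. The operator $A=UKU^*$ is unitarily equivalent to $K\oplus0$ and has kernel $h(\tau(x)-\tau(y))$. Write $A=W+V$, where $W$ has kernel $h(x-y)$.

**Lemma 4.** For all small $\varepsilon>0$, the function $e^{\varepsilon(x+y)}V(x,y)$ belongs to $L^2(\mathbb R_+^2)$. If $h$ is Hölder continuous, it is also bounded.

*Proof.* By symmetry, take $x=y+u$ with $u\ge0$. Then $|V(x,y)|\le Ce^{-\theta u}$, and the two arguments of $h$ differ by at most $d=2e^{1-y}$.

If $h$ is $\beta$-Hölder, then also $|V(x,y)|\le Ce^{-\beta y}$. The geometric mean of the two bounds gives the claim.

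If $h$ has bounded variation, then $|V(y+u,y)|\le\operatorname{Var}(h;[u-d,u+d])$. The integral of this over $u$ is at most $2d\operatorname{Var}h$. Hence $\int_0^\infty e^{2\varepsilon u}|V(y+u,y)|^2du\le Ce^{-y}$ for $2\varepsilon\le\theta$, which suffices when $\varepsilon<1/4$. ∎

In particular, $K$ is bounded. We fix such an $\varepsilon<\theta/2$.

## 3. Proof of Theorem 2

Call an operator function *finitely meromorphic* if it is meromorphic and its principal parts have coefficients of finite rank. We use two standard results.

**(F)** [RS, Theorem XIII.13]. Let $F$ be compact-valued and finitely meromorphic in a disc. If $I+F$ is invertible at one point, then $(I+F)^{-1}$ is finitely meromorphic.

**(S)** [RS, Theorems XIII.19, XIII.30, XIII.31]. Let $H,H',B,G$ be bounded and self-adjoint, with $G$ injective and $H'-H=GBG$. Suppose $G(H-z)^{-1}G$ and $G(H'-z)^{-1}G$ are uniformly bounded for $\operatorname{Im}z>0$ and $\operatorname{Re}z$ in an open interval $\Delta$. Then the parts of $H$ and $H'$ in $\Delta$ are purely a.c. and unitarily equivalent.

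On $L^2(\mathbb R)$, let $H_0$ be convolution with $h$, and let $W_-$ be its compression to $L^2(\mathbb R_-)$. Put
$$H_1=W_-\oplus W,\qquad H_2=W_-\oplus A.$$
Let $G$ be multiplication by $e^{-\varepsilon|x|}$. The operator $H_1-H_0$ has kernel $-h(x-y)\mathbf 1_{xy<0}$. Together with Lemma 4, this gives $H_j=H_0+GB_jG$ with $B_j$ Hilbert–Schmidt. For $\operatorname{Im}z>0$, set $Q_j(z)=G(H_j-z)^{-1}G$.

The symbol $\varphi$ is holomorphic in $|\operatorname{Im}t|<\theta$ and tends to zero at infinity, uniformly in closed substrips. So for real $\lambda\ne0$ we can choose $\delta\in(0,\varepsilon)$ such that
$$\varphi-\lambda\text{ has finitely many zeros in }|\operatorname{Im}t|\le\delta,\text{ all of them real.}\tag{3}$$

**Lemma 5.** Let $d\ge1$ be a common multiple of the orders of these zeros. Then $Q_j(\lambda+\zeta^d)$ continues from the sector $0<\arg\zeta<\pi/d$ to a finitely meromorphic function in a disc about $\zeta=0$.

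*Proof.* Put $z=\lambda+\zeta^d$. Near a zero of order $r$, the function $\varphi-\lambda$ is the $r$-th power of a conformal map. Thus, for small $\zeta$, the zeros of $\varphi-z$ in the strip are holomorphic functions $t_l(\zeta)$, and they are simple for $\zeta\ne0$.

In the sector none of these zeros is real, so the set $J$ of indices with $\operatorname{Im}t_l>0$ is constant there. For $f,g\in L^2$, put $\Psi(t)=\widehat{Gf}(t)\,\overline{\widehat{Gg}(\bar t)}$. Plancherel's theorem and a shift of contour give
$$\langle Q_0(z)f,g\rangle=\frac1{2\pi}\int_{\mathbb R+i\delta}\frac{\Psi(t)}{\varphi(t)-z}\,dt+i\sum_{l\in J}\frac{\Psi(t_l(\zeta))}{\varphi'(t_l(\zeta))}.$$
The integral defines a bounded operator that is holomorphic near $z=\lambda$. Each summand defines a meromorphic operator of rank one. This proves the claim for $Q_0$.

By the resolvent identity, $I+B_jQ_0$ is invertible in the sector, with inverse $I-B_jQ_j$, and $Q_j=Q_0(I+B_jQ_0)^{-1}$. Now apply (F). ∎

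It follows that every real $\lambda\neq0$ has a punctured real neighbourhood across which all the $Q_j$ continue holomorphically. So they continue across $\mathbb R\setminus\mathcal E$, where $\mathcal E$ is a countable set that contains $0$ and has no nonzero accumulation point.

By (S), $H_2$ is purely a.c. outside $\mathcal E$. Hence $K$ has no singular continuous spectrum, and its eigenvalues lie in $\mathcal E$.

Let $P$ be the eigenprojection of $H_2$ at $\lambda\ne0$. Then $-GPG$ is the strong limit of $i\eta\,Q_2(\lambda+i\eta)$ as $\eta\downarrow0$. This is the Laurent coefficient of $\zeta^{-d}$, which has finite rank. Since $G$ is injective with dense range, $P$ has finite rank.

Next apply (S) to the pairs $(W,A)$ and $(H_0,H_1)$. The a.c. parts of $K$ and $W$ are unitarily equivalent, as are those of $H_0$ and $W_-\oplus W$. The antiunitary map $f(x)\mapsto\overline{f(-x)}$ intertwines $W$ and $W_-$, so they have the same multiplicity function. Thus the a.c. multiplicity of $K$ is half that of $H_0$. The latter is $\#\{t\in\mathbb R:\varphi(t)=\lambda\}$.

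Finally, Weyl's theorem gives
$$[\inf\varphi,\sup\varphi]=\sigma_{\rm ac}(K)\subset\sigma_{\rm ess}(K)\subset\sigma_{\rm ess}(H_2)=[\inf\varphi,\sup\varphi].\qquad∎$$

## 4. Proof of Theorem 1

From now on $k$ is totally positive and normalised so that $\varphi(0)=1$.

Splitting off one nontrivial factor in (1) gives $h=h_0*\nu$. Here $h_0$ is a Gaussian or a two-sided exponential, and $\nu$ is a probability measure with an exponential moment. Hence $h>0$, $h$ is absolutely continuous, $h'$ has bounded variation, and
$$|h(u)|+|h'(u)|\le Ce^{-\theta|u|}\tag{4}$$
for some $\theta>0$. The minors of order two show that $h$ is log-concave. Being even and integrable, it is nonincreasing on $[0,\infty)$ and eventually strictly decreasing.

By (1), $\varphi$ decreases strictly from $1$ to $0$ on $[0,\infty)$. Theorem 2 now gives part 1, and shows that there are finitely many eigenvalues above $1$. Theorem P excludes eigenvalues in $(-\infty,0]$.

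### 4.1 Generalised eigenfunctions

Fix $0<\lambda\le1$. The real zeros of $\varphi-\lambda$ are two simple zeros $\pm t_0$ if $\lambda<1$, and a double zero at $0$ if $\lambda=1$. Let $\mathcal P_\lambda$ be the span of $e^{\pm it_0x}$ in the first case, and of $1,x$ in the second. Then $h*p=\lambda p$ for $p\in\mathcal P_\lambda$.

With $\delta$ as in (3), define
$$L_\pm=\{f:e^{\mp\delta x}f\in L^2(\mathbb R_+)\},\qquad L_-\subset L^2\subset L_+.$$
These spaces are dual under the pairing $\int fg$. The operator $A$ is bounded on both and symmetric for this pairing. Let $E$ be the kernel of $A-\lambda$ in $L_-$.

A *step function* will mean a function that is constant on every $I_n$, and $f_n$ denotes its value there.

**Lemma 6.**

(a) There is a real $u\in L_+\setminus L_-$ with $Au=\lambda u$. The range of $A-\lambda$ on $L_+$ is the annihilator of $E$.

(b) Suppose $f\in L_+$ and $(A-\lambda)f=c\chi_1$. Then $f$ is a step function, and there is $p\in\mathcal P_\lambda$ such that $f-p\in L_-$ and $f(x)-p(x)\to0$ as $x\to\infty$. In particular, if $f\in L^2$ then $f\in L_-$.

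*Proof.* (a) By Lemma 4, $V$ is compact on $L_+$. On this space $W$ is similar to the Wiener–Hopf operator with symbol $\varphi(t-i\delta)$.

We use Krein's theorem [Kr]. For a Wiener–Hopf operator with integrable kernel and symbol $\psi$, and for $\lambda$ outside the closure of the range of $\psi$, the operator minus $\lambda$ is Fredholm. Its index is, up to sign, the winding number of $\psi-\lambda$.

The winding numbers of $\varphi-\lambda$ along $\mathbb R\pm i\delta$ are opposite, because $\varphi(\bar t)=\overline{\varphi(t)}$. They differ by $2$, by the argument principle. So $A-\lambda$ is Fredholm on $L_+$ with index $\pm1$.

By duality, its range is the annihilator of $E$, and its index is
$$\dim\ker\big((A-\lambda)|_{L_+}\big)-\dim E\ge0.$$
The index is therefore $1$. This produces $u$, which can be taken real because $A$ is real.

(b) Since $\lambda f=Af-c\chi_1$, the function $f$ is a step function. Extend it by zero to $\mathbb R$ and put $F=h*f-\lambda f$. On $\mathbb R_+$ we have $F=c\chi_1-Vf$, and on $\mathbb R_-$ we have $|F(x)|\le Ce^{\theta x}$. Hence $e^{\varepsilon|x|}F\in L^2(\mathbb R)$.

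On the line $\operatorname{Im}t=-\delta$ we have $\hat f=\hat F/(\varphi-\lambda)$. Choose $p\in\mathcal P_\lambda$ so that the rational function $\widehat{p\mathbf 1_{\mathbb R_+}}$ has the same principal parts as this quotient at the real zeros of $\varphi-\lambda$. The difference is holomorphic in $|\operatorname{Im}t|\le\delta$, with uniformly bounded $L^2$ norms on horizontal lines. By the Paley–Wiener theorem, $r=f-p\in L_-$.

For $x\ge1$,
$$\lambda r(x)=Wr(x)+Vf(x)-\int_{-\infty}^0h(x-y)p(y)\,dy.$$
Each term tends to zero, by (4) and the pointwise bound in Lemma 4. ∎

### 4.2 Sign changes

For a real step function $f$, let $S(f)$ be the number of sign changes of $(f_n)$, with zeros discarded. Let $S_M(f)$ count the sign changes among $f_1,\dots,f_M$.

We use the variation diminishing property of totally positive kernels [Ka, Chapter 5]:

**(VD)** If $y_1<\dots<y_r$, then $\sum_j c_jh(\cdot-y_j)$ has at most as many sign changes on $\mathbb R$ as $(c_1,\dots,c_r)$.

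We have $(Af)_n=\sum_m h(x_n-x_m)f_m/m$, and $S$ is lower semicontinuous under pointwise limits. Truncating $f$ therefore gives
$$S(Af)\le S(f)\tag{5}$$
for step functions of at most linear growth.

Call a real nonzero step function $f$ of at most linear growth *admissible* if $(A-\lambda)f=c\chi_1$ for some $\lambda>0$ and $c\in\mathbb R$, and one of the following holds:

- $S(f)<\infty$;
- $\lambda<1$ and $f(x)=p(x)+o(1)$ for some nonzero $p\in\mathcal P_\lambda$.

By Lemma 6(b), for $0<\lambda\le1$ every real solution in $L_+\setminus L_-$ of $(A-\lambda)f=c\chi_1$ is admissible. When $\lambda=1$, this is because a nonzero affine function is eventually bounded away from zero.

**Lemma 7.** Let $f$ be admissible. Let $y$ be a real step function supported on finitely many intervals $I_n$, with $f_n\ne0$ on each of them. Then there are arbitrarily large $M$ such that, for all small $\eta>0$,
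$$S_M(Af+\eta Ay)\le S_M(f).$$

*Proof.* For small $\eta$, the function $\tilde f=f+\eta y$ has the same signs as $f$. If $S(f)<\infty$, apply (5) to $\tilde f$ and take $M$ with $S_M(f)=S(f)$.

In the other case, rescale so that $p(x)=\cos(t_0x+\beta)$. Put
$$g(x)=\sum_n\frac{f_n}n\,h(x-x_n),$$
and define $\tilde g$ in the same way from $\tilde f$. Then $g(x_n)=\lambda f_n$ for $n\ge2$, and $\tilde g(x_n)=(A\tilde f)_n$ for all $n$.

*Step 1: Riemann sums.* Let $q$ be $h$ or $h'$. The function $v\mapsto q(x-v)p(v)$ has variation bounded uniformly in $x$. Also $|I_n|\to0$ and $f_n-p(x_n)\to0$. Hence, as $Y\to\infty$,
$$\sum_{x_n\in J}\frac{f_n}n\,q(x-x_n)-\int_Jq(x-v)p(v)\,dv\to0,\tag{6}$$
uniformly in $x\in\mathbb R$ and in intervals $J\subset[Y,\infty)$. If $x\ge2Y$, the parts of the sum and integral to the left of $Y$ are $O(e^{-\theta Y})$. The same statements hold for $\tilde f$.

In particular, $g=\lambda p+o(1)$ and, almost everywhere, $g'=\lambda p'+o(1)$. So beyond some point $x_*$,
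$$|g-\lambda p|<\lambda/4,\qquad|g'-\lambda p'|<\lambda t_0/4.$$
There $g$ has the sign of $p$ wherever $|p|\ge1/2$, and it is strictly monotone on each interval where $|p|\le1/2$.

Take any $M\ge2$ with $x_M>x_*$ and $p(x_M)>1/2$. Let $X>x_M$ be a point with $p(X)=1$. Let $N$ be the number of points $x_n<X$, and let $Z$ be the number of zeros of $p$ in $(x_M,X)$. Then $g$ has exactly $Z$ zeros in this interval, and $f_M>0$. Therefore
$$S_N(f)\le S_M(f)+Z.\tag{7}$$

*Step 2: reflection.* Fix $\eta$ so small that also $|\tilde g-g|<\lambda/8$ on $\mathbb R$. Define
$$g_X(x)=\sum_{n\le N}\frac{\tilde f_n}n\Big(h(x-x_n)+h(2X-x-x_n)\Big).$$
This is a combination of translates of $h$ whose coefficient sequence is a palindrome with $2S_N(f)$ sign changes. It is also symmetric about $X$. By (VD),
$$g_X\text{ has at most }S_N(f)\text{ sign changes on }(-\infty,X].\tag{8}$$

For $x\le X$,
$$g_X(x)-\tilde g(x)=\sum_{n\le N}\frac{\tilde f_n}n\,h(2X-x-x_n)-\sum_{n>N}\frac{\tilde f_n}n\,h(x-x_n).$$
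Apply (6) with $Y=X/2$, using $2X-x\ge X$ and $p(2X-v)=p(v)$. Both sums equal
$$\int_X^\infty h(x-v)p(v)\,dv+o(1).$$
Thus $g_X-\tilde g\to0$ uniformly on $(-\infty,X]$, as $X\to\infty$ through the maxima of $p$.

*Step 3: counting.* For large $X$, the function $g_X$ has the sign of $\tilde g$ at those of $x_1,\dots,x_M$ where $\tilde g\ne0$. It also has the sign of $p$ at every point of $[x_M,X]$ where $|p|\ge1/2$. So it has at least $S_M(A\tilde f)+Z$ sign changes on $(-\infty,X]$. By (8) and (7),
$$S_M(A\tilde f)+Z\le S_N(f)\le S_M(f)+Z.\qquad∎$$

The next lemma is our substitute for a three-term recurrence.

**Lemma 8.** Let $f$ be admissible.

(a) If $c=0$, then $f_1\ne0$.

(b) If $f$ has unbounded support, there is no $n\ge2$ with $f_n=f_{n+1}=0$.

*Proof.* Let $m$ be the first index with $f_m\ne0$. In each use of Lemma 7, we take $M$ larger than all indices mentioned. We then take $\eta$ so small that $b=Af+\eta Ay$ has the sign of $f_i$ at every index $2\le i\le M$ with $f_i\ne0$.

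Suppose $(Af)_j=0$ for some $j<m$. Take $y=-f_m\chi_m$. Since $h>0$, the sign of $b_j$ is opposite to that of $f_m$. Then $S_M(b)\ge S_M(f)+1$, contradicting Lemma 7. The case $j=1$ proves (a). The case $j=2$ shows that $m\le2$ for every $c$.

For (b), suppose $f_n=f_{n+1}=0$ with $n\ge2$. Then $m<n$. Choose a large $l>n+1$ with $f_l\ne0$. By the monotonicity of $h$,
$$h(x_n-x_m)\,h(x_l-x_{n+1})>h(x_{n+1}-x_m)\,h(x_l-x_n).$$
So the minor of $A$ with rows $n,n+1$ and columns $m,l$ is nonzero. We can therefore prescribe $(Ay)_n$ and $(Ay)_{n+1}$ using some $y\in\operatorname{span}(\chi_m,\chi_l)$.

Give these two values the signs $-s,s$, where $s$ is the sign of the last nonzero entry of $f$ before $n$. Filling the two zeros of $f$ with these signs creates two new sign changes. Deleting the first entry loses at most one. Hence $S_M(b)\ge S_M(f)+1$, again a contradiction. ∎

### 4.3 There are no eigenvalues in $(0,1]$

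Fix $0<\lambda\le1$ and take $u$ from Lemma 6(a). By Lemma 8(a), $u_1\ne0$. We first claim that
$$(A-\lambda)w=\chi_1\quad\text{has no solution }w\in L^2.\tag{9}$$
Such a solution would lie in $L_-$ by Lemma 6(b). Then $u_1=\int u\,(A-\lambda)w=\int w\,(A-\lambda)u=0$, a contradiction.

By Lemma 6(b), $E$ is the full $L^2$ eigenspace. For real $v\in E$, every $u+sv$ with $s\in\mathbb R$ is admissible with $c=0$. So $u_1+sv_1\ne0$ for all $s$, which forces $v_1=0$.

Thus $\chi_1$ annihilates $E$. By Lemma 6(a), there is a real $w\in L_+$ with $(A-\lambda)w=\chi_1$. By (9) and the choice of $u$, no nontrivial combination of $u$ and $w$ lies in $L_-$.

Suppose now that $v\in E$ is real and nonzero. Choose $n$ with $v_n\ne0$; necessarily $n\ge2$. Some nontrivial combination
$$f=c_1u+c_2w+c_3v$$
satisfies $f_n=f_{n+1}=0$. Since $v_n\ne0$, we have $(c_1,c_2)\ne(0,0)$, so $f\notin L_-$. Then $f$ is admissible and has unbounded support, contradicting Lemma 8(b). Hence $E=\{0\}$.

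### 4.4 Eigenvalues above $1$ are simple

Let $v$ be a real eigenfunction with eigenvalue $\lambda>1$. It is a bounded step function. The spectral projection $P$ of $A$ for $[\lambda,\infty)$ has finite rank. Compactly supported step functions are dense in $\operatorname{Ran}U$, so $P$ maps them onto $\operatorname{Ran}P$. Choose a real such function $y$ with $Py=v$.

Since $A\ge0$, we have $\lambda^{-j}A^jy\to v$ as $j\to\infty$. By (5), $S(v)\le S(y)<\infty$. So $v$ is admissible, and Lemma 8(a) gives $v_1\ne0$. As this holds for every real eigenfunction, the eigenspace is one-dimensional. Part 2 is proved.

### 4.5 The spectral measure of $e_1$

Put $\mathfrak m(z)=\langle(A-z)^{-1}\chi_1,\chi_1\rangle$, and note that $\chi_1=Ue_1\in\operatorname{Ran}G$. Lemma 5 with $d=1$ continues $\mathfrak m$ meromorphically across $(0,1)$. A pole at $\lambda\in(0,1)$ is impossible, since $\lambda$ is not an eigenvalue and hence $\eta\,\mathfrak m(\lambda+i\eta)\to0$ as $\eta\downarrow0$. So the density $\rho(\lambda)=\pi^{-1}\operatorname{Im}\mathfrak m(\lambda+i0)$ is real-analytic on $(0,1)$.

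If $\rho(\lambda)=0$, then
$$\|(A-\lambda-i\eta)^{-1}\chi_1\|^2=\eta^{-1}\operatorname{Im}\mathfrak m(\lambda+i\eta)$$
stays bounded as $\eta\downarrow0$. A weak limit point of these vectors contradicts (9). Hence $\rho>0$.

The a.c. spectrum has multiplicity one, and each eigenvalue is simple with eigenvector not orthogonal to $e_1$. Therefore $e_1$ is cyclic. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

Keep the normalisation $\varphi(0)=1$ and put $T=\alpha K^{(\alpha)}$, so that
$$T_{nm}=\frac\alpha{\sqrt{nm}}\,h\big(\alpha\log(n/m)\big).$$
By Theorem 1, $\mathcal N(K^{(\alpha)})$ is the largest dimension of a subspace on which $\langle Ta,a\rangle>\|a\|^2$ for all $a\ne0$. Since we count all the way down to the essential spectrum, we need a uniform estimate for large indices.

**Lemma 9.** There are constants $C,R_0$, depending only on $h$, with the following property. For $R\ge R_0$ and $\alpha\ge2/\theta$, the inequality
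$$\langle Ta,a\rangle+\sum_m\frac\alpha m|a_m|^2\le\|a\|^2\tag{10}$$
holds on a subspace of $\ell^2(\{m\ge R\alpha\})$ of codimension at most $C\alpha/\sqrt R$.

*Proof.* Assume $R\ge1$ and let $m_0=\lceil R\alpha\rceil$. The intervals $I'_m=\alpha(I_m-s_{m_0-1})$, $m\ge m_0$, partition $\mathbb R_+$. For $x\in I'_m$ we have $x/\alpha\le1+\log(m/m_0)$, so
$$|I'_m|=\alpha/m\le q(x):=eR^{-1}e^{-x/\alpha}.$$

Put $f=\sqrt{m/\alpha}\,a_m$ on $I'_m$. Then $\|f\|=\|a\|$. As in Section 2, $\langle Ta,a\rangle$ is the quadratic form at $f$ of a step kernel. By (4), this kernel differs from $h(x-y)$ by at most
$$C(q(x)+q(y))e^{-\theta|x-y|}.$$
Since $\alpha\ge2/\theta$, the integral of this bound over $y$ is at most $Cq(x)$. Using $2|f(x)f(y)|\le|f(x)|^2+|f(y)|^2$, we find that the left side of (10) is at most
$$\langle Wf,f\rangle+C_1\int q|f|^2,\tag{11}$$
with $C_1$ depending only on $h$.

Set $g(x)=\int_0^xe^{y-x}f(y)\,dy$, so that $g(0)=0$ and $f=g+g'$. By (1), $\varphi(t)\le(1+\kappa t^2)^{-1}$. With $c_0=\min(1,\kappa)$, this gives
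$$\|f\|^2-\langle Wf,f\rangle=\frac1{2\pi}\int(1-\varphi(t))(1+t^2)|\hat g(t)|^2dt\ge c_0\|g'\|^2.\tag{12}$$

Let $\ell^2=c_0/(2C_1)$. Partition $\mathbb R_+$ into intervals on each of which $\int\sqrt q\le\ell$. This needs at most $\ell^{-1}\int_0^\infty\sqrt q=C\alpha/\sqrt R$ division points. Require $g$ to vanish at these points.

On each resulting interval $J=(\xi,\xi')$, the Cauchy–Schwarz inequality and the monotonicity of $q$ give
$$\int_Jq|g|^2\le\int_J|g'|^2\cdot\int_J(x-\xi)q(x)\,dx\le\frac{\ell^2}2\int_J|g'|^2.$$
In the last step we used $(x-\xi)\sqrt{q(x)}\le\int_\xi^x\sqrt q$. Consequently,
$$C_1\int q|f|^2\le C_1(\ell^2+2e/R)\|g'\|^2\le c_0\|g'\|^2$$
once $R\ge4eC_1/c_0$. Together with (11) and (12), this proves (10). ∎

**The lower bound.** We follow the moment method of Kac, Murdock and Szegő [KMS]. Fix $0<r<R$, and let $T_1$ be the principal submatrix of $T$ with indices in $[r\alpha,R\alpha]$. Its entries are bounded by $Cr^{-1}e^{-\theta|n-m|/R}$. Moreover, $T_{n+i,n+j}\to s^{-1}h((i-j)/s)$ when $\alpha\to\infty$ and $n/\alpha\to s$. By dominated convergence, for every integer $l\ge0$,
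$$\alpha^{-1}\operatorname{tr}T_1^l\to\frac1{2\pi}\int_r^R\int_{-\pi}^\pi\Phi(s,\vartheta)^l\,d\vartheta\,ds.$$

The norms $\|T_1\|$ are bounded in $\alpha$. The level sets of $\Phi$ have measure zero, because each $\Phi(s,\cdot)$ is real-analytic and nonconstant. Hence, whenever $\eta_\alpha\to0$,
$$\frac{\#\{\text{eigenvalues of }T_1\text{ above }1-\eta_\alpha\}}\alpha\to c(r,R):=\frac1{2\pi}\big|\{r<s<R,\ \Phi>1\}\big|.\tag{13}$$
By the min–max principle, $\liminf\mathcal N(K^{(\alpha)})/\alpha\ge\sup_{r,R}c(r,R)=c_h$.

**The upper bound.** Let $R\ge R_0$. Require $a_n=0$ for $n<r\alpha$ and for $R\alpha<n<(R+r)\alpha$. These are at most $2r\alpha+1$ conditions. Write $a=a'+a''$, with $a'$ supported in $[r\alpha,R\alpha]$ and $a''$ in $[(R+r)\alpha,\infty)$.

By the Cauchy–Schwarz inequality,
$$2|\langle Ta',a''\rangle|\le\eta_\alpha\Big(\|a'\|^2+\sum_m\frac\alpha m|a''_m|^2\Big),$$
where, with $n$ and $m$ running over these two ranges respectively,
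$$\eta_\alpha^2=\sum_{n,m}\frac m\alpha T_{nm}^2\le C\alpha\sum_{n,m}\frac1n\Big(\frac nm\Big)^{2\theta\alpha}\le C_{r,R}\,\alpha^2\Big(\frac R{R+r}\Big)^{2\theta\alpha}\to0.$$

Now require $a''$ to lie in the subspace of Lemma 9, and $a'$ to be orthogonal to the eigenvectors of $T_1$ with eigenvalues above $1-\eta_\alpha$. For large $\alpha$, we then have $\langle Ta,a\rangle\le\|a\|^2$. Counting the conditions and using (13), we get
$$\limsup_{\alpha\to\infty}\frac{\mathcal N(K^{(\alpha)})}\alpha\le2r+c(r,R)+\frac C{\sqrt R}.$$
Together with the lower bound, this shows that $c_h<\infty$. Letting $r\to0$ and $R\to\infty$ proves the limit formula. Also $c_h>0$, because $\Phi(s,\vartheta)\to\infty$ uniformly in $\vartheta$ as $s\to0$.

**The constant for $K_\alpha$.** For $h(v)=e^{-|v|}$ we have $\varphi(0)=2$. With $u=1/s$,
$$\Phi=\frac{u\sinh u}{\cosh u-\cos\vartheta}.$$
So $\Phi>2$ exactly when $\cos\vartheta>\cosh u-\frac u2\sinh u$. The right side decreases from $1$ and equals $-1$ at $u=u_0$. Integrating against $du\,d\vartheta/(2\pi u^2)$ gives (2). ∎
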